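\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{assumption}[definition]{Assumption}

\newcommand{\dl}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\bE}{\mathbb E}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[A short convergence proof for a half-explicit scheme]{A short proof of strong convergence of a half-explicit Euler scheme for constrained stochastic mechanical systems}
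\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindner and Stroot showed that a half-explicit drift-truncated Euler scheme for stochastic mechanical systems with holonomic constraints approximates position, velocity and Lagrange multiplier pathwise uniformly in every $L_p$. We give a short, self-contained proof of their theorem. The discrete constraint force is orthogonal to the current velocity, so the multipliers need not be decomposed. A power of the energy, capped at a level that depends on the step size, is a Lyapunov function on the whole state space. It dominates the corresponding power of the discrete drift, and this yields moment bounds without any analysis of rare events. The argument also proves that the scheme and the continuous system are uniquely solvable.
\end{abstract}

\maketitle
\noindent\textsc{AMS-Classification.} Primary 60H35; Secondary 60H10, 65C30, 65L80.

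\section{Introduction}\label{sec:intro}

Discretizing a constrained mechanical system driven by noise raises two difficulties. As for differential-algebraic equations of higher index \cite{HW}, every time step contains a nonlinear equation that may have no solution. As for stochastic differential equations (SDEs) with superlinearly growing drift \cite{HMS,HJ,HJK,Sab13}, the moments of an explicit method may diverge. Lindner and Stroot \cite{LS} overcame both difficulties with a single truncation and proved that the resulting scheme converges strongly. This article gives a simpler proof of their theorem.

The system in question is the stochastic differential-algebraic equation (SDAE)
\begin{equation}\label{eq:SDAE}
\begin{aligned}
\dl r(t)&=v(t)\,\dl t,\\
M\,\dl v(t)&=a(r(t),v(t))\,\dl t+B(r(t),v(t))\,\dl w(t)+\nabla g(r(t))\,\dl\mu(t),\\
g(r(t))&=0.
\end{aligned}
\end{equation}
The unknowns are the position $r$ and velocity $v$ in $\bR^n$ and the Lagrange multiplier $\mu$ in $\bR^m$, where $m<n$. The mass matrix $M$ is symmetric and positive definite, $w$ is a Brownian motion in $\bR^\ell$, and $\nabla g:=(Dg)^\top$. The coefficients $a$ and $B$ are only locally Lipschitz continuous, and $a$ may grow polynomially. Applications to molecular and fiber dynamics are described in \cite{LMSVW,LS}.

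Fix $T\in(0,\infty)$. For $N\in\bN$ put $h:=T/N$ and $\Delta_hw_k:=w((k+1)h)-w(kh)$. The scheme of \cite{LS} is
\begin{equation}\label{eq:scheme}
\begin{aligned}
r_{k+1}&=r_k+\eta_kv_kh+M^{-1}\nabla g(r_k)\kappa_{k+1},\\
Mv_{k+1}&=Mv_k+\eta_ka(r_k,v_k)h+B(r_k,v_k)\Delta_hw_k+\nabla g(r_k)\lambda_{k+1},\\
g(r_{k+1})&=0,\qquad Dg(r_{k+1})v_{k+1}=0,\qquad\|\kappa_{k+1}\|<C_\kappa,
\end{aligned}
\end{equation}
with the truncation factor $\eta_k=\eta(r_k,v_k,h)\in(0,1]$ and the constant $C_\kappa$ specified in Section~\ref{sec:scheme}. The multiplier is approximated by $\mu_k:=\lambda_1+\dots+\lambda_k$. The \emph{main result}, \cite[Theorem~4.1]{LS} and Theorem~\ref{theo:main} below, says that the interpolations of $(r_k,v_k,\mu_k)$ converge to $(r,v,\mu)$ in every $L_p$, with the supremum over $[0,T]$ inside the expectation.

The proof in \cite{LS} is the only one we know of. It solves \eqref{eq:scheme} by a homotopy and a global implicit function theorem, splits $\lambda_{k+1}$ into a leading part and remainders, and estimates the remainders by Taylor expansion. The coefficients of the underlying SDE are then extended off the constraint manifold. Consistency, semi-stability and a moment growth condition are verified, so that the convergence theory of Hutzenthaler and Jentzen \cite{HJ} applies. Two further arguments give uniformity in time and convergence of the multiplier.

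We solve \eqref{eq:scheme} by the contraction principle and treat $(r,v,\mu)$ as a single process that never leaves the constraint set. Two observations then remove most of the work.

The \emph{first observation} is that $\nabla g(r_k)\lambda_{k+1}$ is orthogonal to $v_k$, whatever $\lambda_{k+1}$ is. This orthogonality is used for the continuous system in \cite{LMSVW,LS}. Used for the scheme, it shows that the entire discrete drift $\cA_h$, multipliers included, satisfies a one-sided linear growth bound uniformly in $h$. No expansion of $\lambda_{k+1}$ is needed.

The \emph{second observation} is that one should bound the moments of the drift before those of the state. With the energy $V=1+\|r\|^2+\langle v,Mv\rangle$ and a suitable exponent $q$, consider
\[
U_h=\min(V^q,1/h)^p.
\]
Below the cap, the expectation of $U_h$ grows in one step by a factor of at most $1+Ch$. At the cap it cannot grow at all. The truncation gives $\|\cA_h\|^p\leq CU_h$, so the drift is bounded in every $L_p$ along the scheme. After that, only classical estimates remain.

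The second observation has close relatives. A Lyapunov inequality that holds below a negative power of $h$ is the semi-stability of \cite{HJ}. In \cite{HJ,HJK,TZ}, and recently in \cite{JM}, an estimate below such a threshold is combined with a bound on the probability of crossing it and with a crude moment bound that grows with $N$. Dominating the drift by $U_h$ makes these additional steps unnecessary; we have not seen this shortcut elsewhere. Sabanis \cite{Sab13} has a direct moment argument for drifts of size at most $h^{-1/2}$, but the drift of \eqref{eq:scheme} can be of size $h^{-1}$. We borrow from \cite{Sab13,Sab16} the view of a tamed method as an Euler scheme with step-dependent coefficients. The final localization argument is the standard one, cf.\ \cite{HMS}, and the construction of the exact solution from Euler approximations follows an idea of Krylov \cite{Kry}.

As in \cite{LS}, no rate of convergence is asserted. The rates in the recent work \cite{ZC,ZWCC} concern SDAEs of index one, a class that does not contain \eqref{eq:SDAE}.

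Section~\ref{sec:prelim} lists the assumptions and rewrites \eqref{eq:SDAE} as an SDE. Section~\ref{sec:scheme} analyzes one step of the scheme, and Section~\ref{sec:conv} proves convergence. An example in Section~\ref{sec:example} shows why the cap is needed. Appendix~\ref{sec:app} deduces the solvability of \eqref{eq:SDAE}. Only textbook results are used without proof.

\section{Preliminaries}\label{sec:prelim}

\noindent\emph{General notation.}
We write $\|\cdot\|$ for the Euclidean norm of a vector and for the operator norm of a linear or bilinear map. For a path $Y$ we put $\|Y\|_\infty:=\sup_{t\in[0,T]}\|Y(t)\|$. The letter $C$ stands for finite constants that may depend on the data of the problem, on $T$ and on the exponent $p$, but not on the step size, the time or the state.

The inequalities of H\"older and Burkholder--Davis--Gundy \cite[Chapter~3]{KS} are used in the following form. If $p\geq2$, $0\leq t_0<t_1\leq T$, and $\alpha,\beta$ are progressively measurable with bounded paths, then
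\begin{equation}\label{eq:BDG}
\bE\sup_{t\in[t_0,t_1]}\Big\|\int_{t_0}^t\alpha\,\dl s+\int_{t_0}^t\beta\,\dl w\Big\|^p
\leq C(t_1-t_0)^{\frac p2-1}\int_{t_0}^{t_1}\bE\big(\|\alpha\|^p+\|\beta\|^p\big)\,\dl s.
\end{equation}

\subsection{Setting and assumptions}\label{subsec:ass}

Let $w$ be a standard $(\cF_t)$-Brownian motion in $\bR^\ell$ on a filtered probability space that satisfies the usual conditions. Put
\begin{gather*}
\cM:=\{r\in\bR^n:g(r)=0\},\qquad T\cM:=\{(r,v)\in\cM\times\bR^n:Dg(r)v=0\},\\
Q(r):=M^{-1}\nabla g(r),\qquad G(r):=Dg(r)Q(r).
\end{gather*}
The following assumptions are in force throughout.

\begin{assumption}[Constraint]\label{ass:g}
The function $g\colon\bR^n\to\bR^m$ is of class $C^3$, and $G(r)$ is invertible for $r\in\cM$. A constant $C_g\in(0,\infty)$ is given such that
\[
\|Q\|\leq C_g\ \text{ and }\ \|G^{-1}\|\leq C_g\ \text{ on }\cM,\qquad\|D^2g\|\leq C_g\ \text{ on }\bR^n.
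\]
\end{assumption}

In particular, $Dg$ is Lipschitz continuous with constant $C_g$, and $Dg=(MQ)^\top$ is bounded on $\cM$.

\begin{assumption}[Coefficients]\label{ass:aB}
The maps $a\colon\bR^{2n}\to\bR^n$ and $B\colon\bR^{2n}\to\bR^{n\times\ell}$ are Lipschitz continuous on bounded sets. For some $p_a\geq1$ and all $r,v\in\bR^n$,
\begin{gather*}
\langle r,v\rangle+\langle v,a(r,v)\rangle\leq C\big(1+\|(r,v)\|^2\big),\\
\|a(r,v)\|\leq C\big(1+\|(r,v)\|^{p_a}\big),\qquad\|B(r,v)\|\leq C\big(1+\|(r,v)\|\big).
\end{gather*}
\end{assumption}

\begin{assumption}[Initial value]\label{ass:init}
The pair $(r_0,v_0)$ is $\cF_0$-measurable, lies in $T\cM$ almost surely, and has finite moments of all orders.
\end{assumption}

These conditions follow from those in \cite[Section~2.1]{LS}, and the constant $C_g$ defined there is an admissible choice here. We do not need the further requirements of \cite{LS} that $D^3g$ be bounded and that the bounds on $\cM$ extend to a neighborhood.

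Our state space is the closed set
\[
\cS:=T\cM\times\bR^m\subset\bR^{2n+m},
\]
and the initial state is $X_0:=(r_0,v_0,0)$. Once a point $x=(r,v,\mu)\in\cS$ is fixed, we abbreviate $a(r,v)$, $B(r,v)$, $Q(r)$, $G(r)$ to $a$, $B$, $Q$, $G$.

\subsection{Solvability of the SDAE}

\begin{definition}
A \emph{solution} of \eqref{eq:SDAE} is a continuous adapted process $X=(r,v,\mu)$ on $[0,\infty)$ such that $X(0)=X_0$, $\mu$ is a semimartingale, and almost surely \eqref{eq:SDAE} holds for all times, the differentials being read in integrated form.
\end{definition}

\begin{theorem}[Existence and uniqueness]\label{theo:exist}
The SDAE \eqref{eq:SDAE} has a solution, and any two solutions are indistinguishable.
\end{theorem}

This is contained in \cite[Theorem~2.6]{LS}, which extends \cite{LMSVW}. None of our lemmas relies on it, and we recover it from them in Appendix~\ref{sec:app}.

The multiplier is made explicit by the usual computation, cf.\ \cite[Lemma~A.1]{LS}. For $x\in\cS$ let
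\begin{gather*}
f_0:=-G^{-1}\big[D^2g(r)(v,v)+Dg(r)M^{-1}a\big],\qquad F_0:=-G^{-1}Dg(r)M^{-1}B,\\
\cA_0(x):=\begin{pmatrix}v\\M^{-1}a+Qf_0\\f_0\end{pmatrix},\qquad
\cB_0(x):=\begin{pmatrix}0\\M^{-1}B+QF_0\\F_0\end{pmatrix}.
\end{gather*}
By a solution of the \emph{inherent SDE}
\begin{equation}\label{eq:SDE}
X(t)=X_0+\int_0^t\cA_0(X(s))\,\dl s+\int_0^t\cB_0(X(s))\,\dl w(s)
\end{equation}
we always mean one that is continuous, adapted and $\cS$-valued.

\begin{lemma}\label{lem:inherent}
The equations \eqref{eq:SDAE} and \eqref{eq:SDE} have the same solutions.
\end{lemma}

\begin{proof}
Let $X$ solve \eqref{eq:SDAE}. The paths of $r$ are $C^1$, and differentiating $g(r)=0$ gives $Dg(r)v=0$. Hence $X$ is $\cS$-valued. The paths of $Dg(r)$ are $C^1$ as well, so the product rule yields
\[
0=\dl\big(Dg(r)v\big)=D^2g(r)(v,v)\,\dl t+Dg(r)M^{-1}(a\,\dl t+B\,\dl w)+G(r)\,\dl\mu.
\]
Integrating the continuous adapted process $G(r)^{-1}$ against this identity gives $\dl\mu=f_0\,\dl t+F_0\,\dl w$, and \eqref{eq:SDE} follows. Conversely, inserting the third component of \eqref{eq:SDE} into the second gives the velocity equation in \eqref{eq:SDAE}, and $g(r)=0$ holds on $\cS$.
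\end{proof}

\section{Analysis of the numerical scheme}\label{sec:scheme}

The constants and the truncation function of \cite{LS} are
\[
C_\eta:=\frac1{4C_g^3},\qquad C_\kappa:=\frac1{8C_g^4},\qquad
\eta=\eta(r,v,h):=\min\Big(1,\frac{C_\eta}{\rho h}\Big),
\]
where $\rho:=\max(\|v\|,\|v\|^2,\|a(r,v)\|)$ and $C_\eta/0:=\infty$. Thus $\eta$ is continuous and
\begin{equation}\label{eq:eta}
\eta\rho=\min(\rho,C_\eta/h).
\end{equation}

\subsection{Solvability of the scheme}

A step of size $h>0$ from $(r,v)\in T\cM$ with noise increment $y\in\bR^\ell$ consists in solving
\begin{align}
\hat r&=r+\eta hv+Q\kappa,&g(\hat r)&=0,\label{eq:pos}\\
\hat v&=v+M^{-1}(\eta ha+By)+Q\lambda,&Dg(\hat r)\hat v&=0.\label{eq:vel}
\end{align}

\begin{lemma}[One step]\label{lem:step}
The system \eqref{eq:pos}, \eqref{eq:vel} has exactly one solution $(\hat r,\hat v,\kappa,\lambda)$ with $\|\kappa\|<C_\kappa$. For fixed $h$, the pair $(\hat r,\kappa)$ is a Borel function of $(r,v)$ alone. The matrix $H:=Dg(\hat r)Q$ is invertible, and
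\[
\|\kappa\|\leq C_g^2\|\eta hv\|^2,\qquad\|H^{-1}\|\leq2C_g.
\]
\end{lemma}

\begin{proof}
The solutions $\kappa$ of \eqref{eq:pos} are the fixed points of the simplified Newton map
\[
\Psi(\kappa):=\kappa-G^{-1}g(r+\eta hv+Q\kappa).
\]
By \eqref{eq:eta} we have $\|\eta hv\|\leq C_\eta$. For $\|\kappa\|\leq C_\kappa$ it follows that
\[
\|D\Psi(\kappa)\|=\big\|G^{-1}\big[Dg(r)-Dg(r+\eta hv+Q\kappa)\big]Q\big\|\leq C_g^3(C_\eta+C_gC_\kappa)\leq\tfrac12.
\]
Since $g(r)=0$ and $Dg(r)v=0$, Taylor's formula gives
\[
\|\Psi(0)\|\leq\tfrac12C_g^2\|\eta hv\|^2\leq\tfrac14C_\kappa.
\]
So $\Psi$ is a contraction of the ball $\{\|\kappa\|\leq C_\kappa\}$ into itself. Its unique fixed point in this ball satisfies $\|\kappa\|\leq2\|\Psi(0)\|\leq C_g^2\|\eta hv\|^2<C_\kappa$. The fixed point is the limit of the iterates $\Psi^j(0)$, which are continuous in $(r,v)$, and is therefore a Borel function.

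Next, $H=G(\Id-D\Psi(\kappa))$ is invertible with $\|H^{-1}\|\leq2C_g$ by the Neumann series. Hence \eqref{eq:vel}, which amounts to
\begin{equation}\label{eq:lambda}
H\lambda=-Dg(\hat r)\big[v+M^{-1}(\eta ha+By)\big],
\end{equation}
has a unique solution.
\end{proof}

Put $u:=(\hat r-r)/h$. From $Dg(r)v=0$ we get $Dg(\hat r)v=h\int_0^1D^2g(r+shu)(u,v)\,\dl s$. Thus \eqref{eq:lambda} reads $\lambda=f_hh+F_hy$, where
\begin{equation}\label{eq:fh}
\begin{aligned}
f_h&:=-H^{-1}\Big[\int_0^1D^2g(r+shu)(u,v)\,\dl s+\eta Dg(\hat r)M^{-1}a\Big],\\
F_h&:=-H^{-1}Dg(\hat r)M^{-1}B.
\end{aligned}
\end{equation}
For $x=(r,v,\mu)\in\cS$ the step therefore takes the form
\begin{equation}\label{eq:onestep}
(\hat r,\hat v,\mu+\lambda)=x+\cA_h(x)h+\cB_h(x)y\in\cS,
\end{equation}
with the Borel functions
\[
\cA_h(x):=\begin{pmatrix}u\\\eta M^{-1}a+Qf_h\\f_h\end{pmatrix},\qquad
\cB_h(x):=\begin{pmatrix}0\\M^{-1}B+QF_h\\F_h\end{pmatrix}.
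\]

\subsection{Coefficient estimates}

Fix an integer $q\geq\max(2,p_a)$. For $x=(r,v,\mu)$ and $x'=(r',v',\mu')$ in $\bR^{2n+m}$ define
\[
\langle x,x'\rangle_*:=\langle r,r'\rangle+\langle v,Mv'\rangle,\qquad V(x):=1+\langle x,x\rangle_*.
\]
Note that $V(x)$ does not depend on $\mu$ and is comparable to $1+\|(r,v)\|^2$.

\begin{lemma}[Discrete coefficients]\label{lem:coeff}
For all $x\in\cS$ and $h>0$,
\begin{gather}
\|\cA_h(x)\|\leq C\min\big(V(x)^{q/2},1/h\big),\qquad\|\cB_h(x)\|\leq CV(x)^{1/2},\label{eq:growth}\\
\langle x,\cA_h(x)\rangle_*\leq CV(x).\label{eq:onesided}
\end{gather}
For every $R>0$, the maps $\cA_0,\cB_0$ are Lipschitz continuous on $\cS_R:=\{x\in\cS:\|x\|\leq R\}$, and
\begin{equation}\label{eq:consistent}
\varepsilon_R(h):=\sup_{\cS_R}\big(\|\cA_h-\cA_0\|+\|\cB_h-\cB_0\|\big)\longrightarrow0\quad\text{as }h\to0.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:step} and $\|\eta hv\|\leq C_\eta$ give
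\begin{equation}\label{eq:u}
\|u-\eta v\|=\|Q\kappa\|/h\leq C_g^3h\eta^2\|v\|^2\leq\tfrac14\eta\|v\|.
\end{equation}
In particular $\|u\|\leq2\eta\|v\|$. The factors $H^{-1}$, $D^2g$, $Q$ and $Dg(\hat r)$ are bounded, the last one because $\hat r\in\cM$. Hence $\|\cA_h(x)\|\leq C\eta\rho$ and $\|\cB_h(x)\|\leq C\|B\|$. Since $\rho\leq CV(x)^{q/2}$, the bounds \eqref{eq:growth} follow from \eqref{eq:eta} and the linear growth of $B$.

The constraint force drops out of \eqref{eq:onesided}, because $\langle v,MQf_h\rangle=\langle Dg(r)v,f_h\rangle=0$. What is left is
\[
\langle x,\cA_h(x)\rangle_*=\eta\big(\langle r,v\rangle+\langle v,a\rangle\big)+\langle r,u-\eta v\rangle,
\]
and this is at most $CV(x)$ by Assumption~\ref{ass:aB} and \eqref{eq:u}.

On $\cS_R$ the function $\rho$ is bounded, so $\eta=1$ for small $h$. By \eqref{eq:u}, $u\to v$ and $\hat r\to r$ uniformly on $\cS_R$. The maps $Dg$ and $D^2g$ are Lipschitz continuous on bounded sets. Therefore $Dg(\hat r)\to Dg(r)$, $H\to G$, and the integral in \eqref{eq:fh} tends to $D^2g(r)(v,v)$, all uniformly on $\cS_R$. Together with $H^{-1}-G^{-1}=H^{-1}(G-H)G^{-1}$ this proves \eqref{eq:consistent}. The same identity, applied to two values of $G$, shows that $G^{-1}$ is Lipschitz continuous on bounded subsets of $\cM$. So $\cA_0$ and $\cB_0$ are sums of products of bounded Lipschitz functions on $\cS_R$.
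\end{proof}

\section{Strong convergence}\label{sec:conv}

By Lemma~\ref{lem:step} and induction, the scheme \eqref{eq:scheme} started at $(r_0,v_0)$ has a unique solution for every $N\in\bN$. We write $X_k^N:=(r_k,v_k,\mu_k)$ for $k=0,\dots,N$, with $\mu_0:=0$. This random variable is $\cS$-valued and $\cF_{kh}$-measurable.

\begin{theorem}[Strong convergence]\label{theo:main}
Let Assumptions~\ref{ass:g}--\ref{ass:init} hold and let $X=(r,v,\mu)$ be the solution of \eqref{eq:SDAE}. Let $\tilde X^N=(\tilde r^N,\tilde v^N,\tilde\mu^N)$ be the piecewise constant or the piecewise linear interpolation of $(X^N_k)_{k=0,\dots,N}$ on the grid $0,h,\dots,T$. Then, for every $p\in[1,\infty)$,
\[
\lim_{N\to\infty}\bE\sup_{t\in[0,T]}\Big(\|r(t)-\tilde r^N(t)\|^p+\|v(t)-\tilde v^N(t)\|^p+\|\mu(t)-\tilde\mu^N(t)\|^p\Big)=0.
\]
\end{theorem}

We put the scheme in integral form in Subsection~\ref{subsec:reform}, bound its moments in Subsection~\ref{subsec:moments}, and conclude in Subsection~\ref{subsec:uniform}. The scheme enters only through \eqref{eq:onestep} and Lemma~\ref{lem:coeff}.

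\subsection{Reformulation of the problem}\label{subsec:reform}

By \eqref{eq:onestep},
\begin{equation}\label{eq:euler}
X^N_{k+1}=X^N_k+\cA_h(X^N_k)h+\cB_h(X^N_k)\Delta_hw_k,\qquad X_0^N=X_0.
\end{equation}
For $t\in[0,T]$ define $X^N(t):=X^N_{\lfloor t/h\rfloor}\in\cS$ and
\begin{equation}\label{eq:Y}
Y^N(t):=X_0+\int_0^t\cA_h(X^N(s))\,\dl s+\int_0^t\cB_h(X^N(s))\,\dl w(s).
\end{equation}
The process $Y^N$ may leave $\cS$, but no coefficient is ever evaluated along it. Since $Y^N(kh)=X^N_k$, the quantity
\[
\Gamma_N:=\max_{0\leq k<N}\ \sup_{t\in[kh,(k+1)h]}\|Y^N(t)-Y^N(kh)\|
\]
controls the difference between the interpolations:
\begin{equation}\label{eq:interp}
\|X^N-Y^N\|_\infty\leq\Gamma_N,\qquad\|X^N-\tilde X^N\|_\infty\leq\Gamma_N.
\end{equation}

\subsection{Moment bounds}\label{subsec:moments}

\begin{lemma}[Moments of the drift]\label{lem:drift}
For every $p\in\bN$ there is a constant $C$ such that $\bE\|\cA_h(X^N_k)\|^p\leq C$ for all $N\in\bN$ and $0\leq k\leq N$.
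\end{lemma}

\begin{proof}
Let $U_h:=\min(V^q,1/h)^p$. Fix $x\in\cS$ and put $\delta:=\cA_h(x)h+\cB_h(x)w(h)$. We claim that
\begin{equation}\label{eq:lyapunov}
\bE\,U_h(x+\delta)\leq(1+Ch)\,U_h(x).
\end{equation}
If $V(x)^q\geq1/h$, this is clear, because $U_h$ attains its maximum at $x$.

Suppose that $V(x)^q<1/h$. Then $\|\cA_h(x)\|h\leq C\sqrt h$ by \eqref{eq:growth}. Hence $\|\delta\|\leq CV(x)^{1/2}\zeta$, where $\zeta:=\sqrt h+\|w(h)\|$ has the same law as $\sqrt h\,(1+\|w(1)\|)$. Write
\[
V(x+\delta)=V(x)(1+\xi),\qquad\xi:=\frac{2\langle x,\delta\rangle_*+\langle\delta,\delta\rangle_*}{V(x)}.
\]
As $\bE\delta=\cA_h(x)h$, the bound \eqref{eq:onesided} gives $\bE\xi\leq Ch+C\,\bE\zeta^2\leq Ch$. As $|\xi|\leq C(\zeta+\zeta^2)$ and $h\leq T$, we also have $\bE|\xi|^j\leq Ch$ for $2\leq j\leq pq$. By the binomial theorem,
\[
\bE\,U_h(x+\delta)\leq V(x)^{pq}\,\bE(1+\xi)^{pq}\leq(1+Ch)V(x)^{pq}=(1+Ch)\,U_h(x).
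\]
This proves \eqref{eq:lyapunov}.

Since $\Delta_hw_k$ is independent of $X^N_k$, we can iterate \eqref{eq:lyapunov} along \eqref{eq:euler}. Moreover, $\|\cA_h\|^p\leq CU_h$ by \eqref{eq:growth} and $V\geq1$. Therefore
\[
\bE\|\cA_h(X^N_k)\|^p\leq C\,\bE\,U_h(X^N_k)\leq Ce^{CT}\,\bE\,V(X_0)^{pq},
\]
which is finite by Assumption~\ref{ass:init}.
\end{proof}

\begin{lemma}[Moments of the scheme]\label{lem:moments}
For every $p\in[1,\infty)$,
\[
\sup_{N\in\bN}\bE\|X^N\|_\infty^p<\infty\qquad\text{and}\qquad\lim_{N\to\infty}\bE\,\Gamma_N^p=0.
\]
\end{lemma}

\begin{proof}
It suffices to treat integers $p\geq3$. Let $\varphi(t):=\bE\sup_{s\leq t}\|X^N(s)\|^p$. This is finite by \eqref{eq:euler}, \eqref{eq:growth} and induction on $k$, and it is at most $\bE\sup_{s\leq t}\|Y^N(s)\|^p$. Apply \eqref{eq:BDG} to \eqref{eq:Y}, using Lemma~\ref{lem:drift} for the drift and $\|\cB_h(x)\|\leq C(1+\|x\|)$ for the diffusion. The result is $\varphi(t)\leq C+C\int_0^t\varphi(s)\,\dl s$, and Gronwall's lemma gives the first assertion.

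Both integrands in \eqref{eq:Y} are now bounded in $L_p$, uniformly in $s$ and $N$. Applying \eqref{eq:BDG} on each of the $N$ grid intervals and summing, we obtain $\bE\,\Gamma_N^p\leq CNh^{p/2}\to0$.
\end{proof}

\subsection{Pathwise uniform convergence}\label{subsec:uniform}

If $X$ solves \eqref{eq:SDE} on $[0,T]$, we regard it as the approximation with index $N=\infty$ and step size $h=0$. That is, we set $X^\infty:=Y^\infty:=X$ and $\Gamma_\infty:=0$. Then \eqref{eq:Y} and the first bound in \eqref{eq:interp} remain true, and $\varepsilon_R(0)=0$.

\begin{lemma}[Convergence in probability]\label{lem:prob}
We have $\|X^N-X^{N'}\|_\infty\to0$ in probability as $N,N'\to\infty$. If $X$ solves \eqref{eq:SDE} on $[0,T]$, the value $N'=\infty$ is allowed.
\end{lemma}

\begin{proof}
Fix $R>0$, put $h':=T/N'$, and consider the stopping time
\[
\tau:=T\wedge\inf\big\{t\in[0,T]:\max(\|X^N(t)\|,\|X^{N'}(t)\|)>R\big\}.
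\]
Let $\psi(t):=\bE\sup_{s\leq t\wedge\tau}\|X^N(s)-X^{N'}(s)\|^2$. This is finite by Lemma~\ref{lem:moments}; for $N'=\infty$ note that $\|X(s)\|\leq\max(R,\|X_0\|)$ on $[0,\tau]$ by continuity.

For $s<\tau$ both processes lie in $\cS_R$. Lemma~\ref{lem:coeff} then gives
\[
\|\cA_h(X^N(s))-\cA_{h'}(X^{N'}(s))\|\leq C_R\|X^N(s)-X^{N'}(s)\|+\varepsilon_R(h)+\varepsilon_R(h'),
\]
and likewise with $\cB$ in place of $\cA$. Here $C_R$ denotes constants that may also depend on $R$. Apply \eqref{eq:BDG} with $p=2$ to $Y^N-Y^{N'}$ stopped at $\tau$. With \eqref{eq:interp} this yields
\[
\psi(t)\leq C_R\Big(\bE\,\Gamma_N^2+\bE\,\Gamma_{N'}^2+\varepsilon_R(h)^2+\varepsilon_R(h')^2+\int_0^t\psi(s)\,\dl s\Big).
\]
By Gronwall's lemma, Lemma~\ref{lem:moments} and \eqref{eq:consistent}, $\psi(T)\to0$ as $N,N'\to\infty$. For $\gamma>0$,
\[
\bP\big(\|X^N-X^{N'}\|_\infty>\gamma\big)\leq\frac{\psi(T)}{\gamma^2}+\bP\big(\|X^N\|_\infty>R\big)+\bP\big(\|X^{N'}\|_\infty>R\big).
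\]
The last two terms tend to zero as $R\to\infty$, uniformly in $N$ and $N'$. This follows from Lemma~\ref{lem:moments} and, for $N'=\infty$, from the continuity of $X$. Letting first $N,N'\to\infty$ and then $R\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Lemmas~\ref{lem:inherent} and~\ref{lem:prob}, $\|X-X^N\|_\infty\to0$ in probability. Lemma~\ref{lem:moments} and Fatou's lemma, applied along an almost surely convergent subsequence, give $\bE\|X\|_\infty^{2p}<\infty$. So the random variables $\|X-X^N\|_\infty^p$ are bounded in $L_2$. They are thus uniformly integrable, and $\bE\|X-X^N\|_\infty^p\to0$. Finally, $\|X-\tilde X^N\|_\infty\leq\|X-X^N\|_\infty+\Gamma_N$ by \eqref{eq:interp}, and $\bE\,\Gamma_N^p\to0$.
\end{proof}

\section{Example}\label{sec:example}

The inequality \eqref{eq:lyapunov} is false without the cap, even for a linear constraint and no noise. Take $n=3$, $M=\Id$, $B=0$, let $g$ be the third coordinate function, and let
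\[
a(r,v):=\|v\|^2\,e_3\times v
\]
be a gyroscopic force, where $e_3$ is the third unit vector. Assumptions~\ref{ass:g} and~\ref{ass:aB} hold with $C_g=1$ and $p_a=3$, and both multipliers vanish in every step.

For $h\leq1/4$ choose $x\in\cS$ with $r=0$ and $\|v\|^3=1/(4h)$. Then $\eta=1$ and $\|a\|=1/(4h)$. Since $a$ is orthogonal to $v$,
\[
V\big(x+\cA_h(x)h\big)-V(x)=h^2\|v\|^2+h^2\|a\|^2\geq\tfrac1{16},
\]
whereas $hV(x)=h+h(4h)^{-2/3}\to0$ as $h\to0$. Hence no positive power of $V$ satisfies \eqref{eq:lyapunov} with a constant independent of $h$ and $x$.

\appendix

\section{Solvability of the SDAE}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{theo:exist}]
By Lemma~\ref{lem:prob} with finite indices, Lemma~\ref{lem:moments} and \eqref{eq:interp}, the sequence $(Y^N)$ is Cauchy in probability in $C([0,T];\bR^{2n+m})$. Along a subsequence, $Y^N$ and $X^N$ therefore converge uniformly, almost surely, to a continuous adapted process $X$. It is $\cS$-valued because $\cS$ is closed.

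Almost surely, the paths of $X^N$ in this subsequence stay in a common bounded set. By Lemma~\ref{lem:coeff}, $\cA_h(X^N)\to\cA_0(X)$ and $\cB_h(X^N)\to\cB_0(X)$ uniformly on $[0,T]$, almost surely. It\^o integrals converge in probability whenever their integrands converge in probability in $L_2(0,T)$, see \cite[Chapter~3]{KS}. So we may pass to the limit in \eqref{eq:Y}, and $X$ solves \eqref{eq:SDE} on $[0,T]$.

By Lemma~\ref{lem:prob} with $N'=\infty$, every solution of \eqref{eq:SDE} on $[0,T]$ is the limit in probability of $(X^N)$. This gives uniqueness. The solutions for $T=1,2,\dots$ are then consistent and define a unique solution on $[0,\infty)$. Lemma~\ref{lem:inherent} transfers the result to \eqref{eq:SDAE}.
\end{proof}

\end{document}
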